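\documentclass[amsmath,amssymb,aps,11pt]{revtex4-2}

\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Convergence of Hypergeometric and Chebyshev Truncations\\
of the Schwarzschild Radial Equation to the Quasinormal Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The compactified radial equation of a massive scalar field on the Schwarzschild
exterior was recently shown to give a five-term recurrence in a basis of
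hypergeometric polynomials, and it was argued that polynomial truncation cannot
impose the outgoing condition at the irregular endpoint. We prove that it does,
once the full outgoing factor is removed. The recurrence can then be written with
four terms. An exact formula for the truncated determinant shows that, after an
explicit normalization, it converges to the Jost function everywhere off the branch
cut. The same theorem covers collocation on Chebyshev and all other Jacobi grids.
Every quasinormal frequency off the cut is approximated with its multiplicity, and
the only other limit points of the discrete spectrum are the points of the cut. With
$N$ unknowns the error of a damped mode decays like $\exp(-\Psi N^{2/3})$, and we
determine both $\Psi$ and the leading coefficient. For the massless field we also
prove that the roots of the five-term determinant have no limit in the open lower
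quadrants.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The radial equation of a scalar field outside a Schwarzschild black hole is a
confluent Heun equation, with a regular singular point at the horizon and an
irregular one at infinity. Its quasinormal frequencies are the zeros of a connection
coefficient between these points, the Jost function. They can be obtained from
Leaver's continued fraction \cite{Leaver,KZ} or from the series of Mano, Suzuki and
Takasugi \cite{MST}. Limit formulas for such connection coefficients go back to
Sch\"afke \cite{Schaefke}. Very recently, Batic, Dutykh and Schmidt \cite{BDS}
enclosed nine massless scalar frequencies rigorously by matching at a finite radius.

Another common approach compactifies the exterior, replaces the radial amplitude by
a polynomial and solves a matrix eigenvalue problem \cite{Jansen,JMA}. It is not
evident why this should work. At a damped frequency both local solutions are smooth
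up to the irregular endpoint, and they are distinguished only by Gevrey regularity
\cite{AM,GW,GZ,MZ}. The matrices also have many eigenvalues along the branch cut
\cite{JMA,BDSu}, and in practice one keeps those that appear stable under refinement.
We know of no proof that this procedure converges to the Schwarzschild spectrum.

Valangelis, Nascimento and Costa \cite{VNC} expanded the compactified equation in
hypergeometric polynomials and proved that the coefficients obey a five-term
recurrence with nonzero extreme bands. They found numerically that a root of its Hill
determinant appears to settle at $\omega\approx1.258-0.153i$, away from the
quasinormal frequency. They concluded that truncation in a basis analytic at the
irregular endpoint cannot by itself select the outgoing solution.

Here we determine what these truncations converge to. There are four results.

\begin{enumerate}
\item \textbf{A Four-Term Recurrence:} Removing one further power of $r$, and
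expanding the residual in a contiguous basis, replaces the five-term recurrence by an
explicit four-term one (Proposition~\ref{prop:four}).

\item \textbf{An Exact Determinant Formula:} At every finite order, and for any
residual polynomial or set of collocation nodes, the truncated determinant is an
explicit combination of the Jost function and a Stokes multiplier
(Theorem~\ref{thm:exact}).

\item \textbf{Convergence with the Sharp Rate:} The four-term Hill determinant and
all Jacobi collocation determinants converge, after normalization, to the Jost
function off the cut. For damped modes we obtain the leading term of the error
(Theorem~\ref{thm:main}, our main result). The remaining roots fill the cut
(Proposition~\ref{prop:cut}). The field mass is arbitrary.

\item \textbf{The Roots of the Five-Term Determinant:} For the massless field, these
roots leave every compact subset of $\{\im\omega<0,\ \re\omega\ne0\}$
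(Theorem~\ref{thm:five}). The value reported in \cite{VNC} is therefore not a limit.
\end{enumerate}

The truncations are instances of Lanczos's tau method \cite{Lanczos}. The closest
classical results concern the approximation of a given function. Fields and Luke
constructed Jacobi-type rational approximations of hypergeometric functions, which
for Tricomi's function converge in a cut plane; see \cite{Fields,Luke} and
\cite[\S13.31]{DLMF}. The exponent $2/3$ is familiar from Chebyshev expansions at a
singular endpoint \cite{Miller,Boyd}. Such results do not locate the eigenvalues of a
non-self-adjoint discretization, and that is the step supplied here.

The paper is organized as follows. Section~\ref{sec:reduction} fixes the reduced
equation and the Jost function, and Section~\ref{sec:trunc} defines the truncations.
Section~\ref{sec:exact} proves the determinant formula, whose two terms are estimated
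in Section~\ref{sec:asym}. Section~\ref{sec:conv} contains the convergence theorem,
Section~\ref{sec:five} treats the five-term recurrence, and Section~\ref{sec:final}
discusses the scope of the results.

\section{Reduction of the radial equation and the Jost function}\label{sec:reduction}

\subsection{The compactified operator}

In units $2M=1$, a Klein--Gordon mode $e^{-i\omega\tau}Y_{\ell}R(r)/r$ of mass
$m\ge0$ satisfies
\begin{equation}\label{eq:radial}
\frac{d}{dr}\Bigl(\frac{r-1}{r}R'\Bigr)
+\Bigl(\frac{\omega^2r}{r-1}-\frac{\ell(\ell+1)}{r^2}-m^2-\frac1{r^3}\Bigr)R=0,
\qquad r>1 .
\end{equation}
Let $\rho=-i\omega$ and $\kappa^2=m^2-\omega^2$, with $\kappa=i\omega$ if $m=0$. We
use $\zeta=\rho-\kappa$ as the spectral parameter, since it removes the square root:
\[
t:=-2\kappa=\zeta+\frac{m^2}{\zeta},\qquad 2\rho=\zeta-\frac{m^2}{\zeta}.
\]
The \emph{cut} is the set of $\zeta\neq0$ with $t\le0$, and
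\begin{equation}\label{eq:domain}
\cD=\{\zeta\ne0:\ t\notin(-\infty,0]\}.
\end{equation}
This set is connected, because each of its points can be moved into $\re\zeta>0$
along a circle about the origin. It contains the sheet $\re\kappa<0$ of the
quasi-bound states and all points with nonreal $\kappa$ on the other sheet. For $m=0$
we have $t=\zeta=-2i\omega$, and the cut is the negative imaginary $\omega$-axis.

The following gauge is that of Leaver \cite{Leaver} for $m=0$, where it is also the
hyperboloidal minimal gauge \cite{AM,MZ}, and that of \cite{KZ} for $m>0$.

\begin{proposition}[Reduced equation]\label{prop:reduction}
Let $x=1/r$, $\sigma=\zeta^2/t$ and $R=e^{\kappa r}(r-1)^\rho r^{-\sigma}u(x)$. Then
\eqref{eq:radial} becomes $Lu=0$, where
\begin{equation}\label{eq:L}
L=x^2(1-x)\frac{d^2}{dx^2}+\bigl(t+cx-(a+b+1)x^2\bigr)\frac{d}{dx}-(q+abx)
\end{equation}
and
\begin{equation}\label{eq:params}
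a=b=1+\sigma,\qquad c=2(1+\sigma-\zeta),\qquad
q=\ell(\ell+1)+\zeta-\sigma+\sigma(2\zeta-\sigma).
\end{equation}
\end{proposition}

\begin{proof}
With $X=x^2(1-x)$, equation \eqref{eq:radial} reads
$(XR_x)_x=(\rho^2/X+m^2/x^2+\ell(\ell+1)+x)R$. Write $R=gu$ and
$h=Xg_x/g=-\kappa+(\sigma-\zeta)x-\sigma x^2$. Then
\[
Xu''+(X'+2h)u'+\Bigl(h'+\frac{h^2-\rho^2}{X}-\frac{m^2}{x^2}-\ell(\ell+1)-x\Bigr)u=0 .
\]
Since $h+\rho=(1-x)(\zeta+\sigma x)$,
\[
\frac{h^2-\rho^2}{X}=\frac{m^2}{x^2}+\frac{t\sigma-\zeta^2}{x}
+\sigma(\sigma-2\zeta)-\sigma^2x .
\]
The choice of $\sigma$ removes the term in $1/x$, and \eqref{eq:L} follows.
\end{proof}

\begin{remark}[The five-term operator]
The amplitude used in \cite{VNC} is $H=x^\sigma u$, in the variable $z=1-x$. The
operator $M=z(z-1)^3\partial_z^2+\cdots$ of that paper is therefore
\begin{equation}\label{eq:M}
M=-x^{1+\sigma}Lx^{-\sigma}.
\end{equation}
\end{remark}

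\subsection{Local solutions}

Unless the Schwarzschild values are specified, $a,b,c,q$ are from now on arbitrary
complex numbers, and $t\neq0$ has argument $\theta\in(-5\pi/4,5\pi/4)$. Values
$|\theta|\ge\pi$ are needed only to study the cut. Put
\[
\mu=t+c,\qquad \gamma=a+b+1-\mu,\qquad
W=e^{-t/x}x^\mu(1-x)^\gamma,\qquad w=\frac{W}{x^2(1-x)} .
\]
For \eqref{eq:params} one has $\gamma=1+2\rho$. If $Lu=0$, then for every function $f$
\begin{equation}\label{eq:lagrange}
wu\,Lf=\bigl(W(uf'-u'f)\bigr)'.
\end{equation}

The solution holomorphic at the horizon is normalized as
\begin{equation}\label{eq:uh}
u_h(x)=\sum_{j\ge0}\frac{d_j\,(1-x)^j}{\Gamma(\gamma+j)},\qquad d_0=1,\quad |1-x|<1 .
\end{equation}
The Frobenius recurrence makes each $d_j$ a polynomial in the parameters, and $u_h$
is entire in them.

Near $x=0$ we work on the Riemann surface of $\log x$, with $\arg x=0$ on $(0,1)$. We
use the standard existence theorem for an irregular point of rank one
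\cite[Ch.~7]{Olver}, \cite[\S2.7]{DLMF}. There are unique solutions $u_k$
($k\in\mathbb Z$) and $v_\pm$ such that, as $x\to0$ in closed subsectors,
\begin{equation}\label{eq:local}
\begin{aligned}
u_k&=1+O(x), & |\arg x-\theta-2\pi k|&<3\pi/2,\\
v_\pm&=e^{t/x}x^{2-\mu}\bigl(1+O(x)\bigr),\qquad & |\arg x-\theta\mp\pi|&<3\pi/2 .
\end{aligned}
\end{equation}
They are holomorphic in the parameters, and the expansions are locally uniform and may
be differentiated. In particular $wv_\pm\to1$ and $Wv_\pm'\to-t$. Define the Jost
function $J$, the outgoing amplitude $\cA$ and the Stokes multiplier $S$ by
\begin{equation}\label{eq:JAS}
J=W(u_0u_h'-u_0'u_h),\qquad u_h=\cA u_0-\frac Jt\,v_-,\qquad u_1-u_0=Sv_+ .
\end{equation}

In the Schwarzschild case we take $|\theta|<\pi$ on $\cD$. For $\re t>0$ the solution
$u_0$ gives the radial function that decays at infinity, and elsewhere it is the
analytic continuation of that solution in $\zeta$. The \emph{quasinormal frequencies},
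including the quasi-bound states, are thus the zeros of $J$. For real $\zeta>m$, a zero
would give a real solution of \eqref{eq:radial} decaying at both ends, with
$\omega^2<0$. Multiplying by $R$ and integrating excludes this, so $J\not\equiv0$.

All estimates below are locally uniform in the parameters, and $C$ denotes a positive
constant that may change from line to line.

\section{Polynomial truncations and the four-term recurrence}\label{sec:trunc}

\subsection{The truncated determinant}

Let $\mathcal P_N$ denote the polynomials of degree at most $N$. The operator $L$ maps
$\mathcal P_{N-1}$ to $\mathcal P_N$, because
\begin{equation}\label{eq:monomial}
Lx^n=-(n+a)(n+b)x^{n+1}+\bigl(n(n-1)+cn-q\bigr)x^n+tn\,x^{n-1}.
\end{equation}
For $Q\in\mathcal P_N$, let $\Delta_N[Q]$ be the determinant whose columns are the
coefficients of $Q,L1,Lx,\dots,Lx^{N-1}$ in the basis $1,x,\dots,x^N$. If $Q\neq0$,
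then $\Delta_N[Q]=0$ exactly when
\begin{equation}\label{eq:tau}
Lu\in\mathbb C\,Q\quad\text{for some }u\in\mathcal P_{N-1}\setminus\{0\}.
\end{equation}
We shall take
\begin{equation}\label{eq:QN}
Q_N=x^{j_0}(1-x)^{j_1}P_n^{(\alpha,\beta)}(1-2x),\qquad
j_0,j_1\in\{0,1\},\quad n=N-j_0-j_1,
\end{equation}
where $P_n^{(\alpha,\beta)}$ is a Jacobi polynomial with complex parameters.

Collocation requires $Lu$ to vanish at $N$ distinct nodes. This is \eqref{eq:tau} with
$Q$ the nodal polynomial, and the collocation determinant is a nonzero multiple of
$\Delta_N[Q]$. Hence \eqref{eq:QN} covers all Gauss, Radau and Lobatto grids of Jacobi
type. The Chebyshev--Gauss grid has $j_0=j_1=0$ and $\alpha=\beta=-\frac12$. The
Chebyshev--Lobatto grid has $j_0=j_1=1$ and $\alpha=\beta=\frac12$.

\subsection{The hypergeometric basis}

Let $z=1-x$, $\nu>1$ and $\gamma\notin\{0,-1,\dots\}$. We expand the solution in the
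basis $y_n$ of \cite{VNC} and the residual in a contiguous basis $\tilde y_n$:
\[
y_n={}_2F_1(-n,n+\nu;\gamma;z),\qquad \tilde y_n={}_2F_1(-n,n+\nu+1;\gamma;z).
\]
The use of two bases is the device of the ultraspherical method \cite{OT}. Set
\begin{gather*}
A_n=-\frac{(n+\nu)(n+\gamma)}{(2n+\nu)(2n+\nu+1)},\qquad
C_n=-\frac{n(n+\nu-\gamma)}{(2n+\nu)(2n+\nu-1)},\qquad
p_n=\frac{n+\nu}{2n+\nu},\\
F_n=(n+a)(n+b)A_n,\qquad D_n=(n+\nu-a)(n+\nu-b)C_n,\\
E_n=-F_n-D_n-n(n+\nu)-ab-q .
\end{gather*}

\begin{proposition}[Four-term recurrence]\label{prop:four}
For a finite sum $u=\sum c_ny_n$, the coefficient of $\tilde y_k$ in $Lu$ is
\begin{equation}\label{eq:four}
h^{(+1)}_{k-1}c_{k-1}+h^{(0)}_kc_k+h^{(-1)}_{k+1}c_{k+1}+h^{(-2)}_{k+2}c_{k+2},
\end{equation}
where the first term is absent for $k=0$ and
\begin{align*}
h_n^{(+1)}&=F_np_{n+1}, & h_n^{(0)}&=F_n(1-p_{n+1})+(E_n-tn)p_n,\\
h_n^{(-2)}&=D_n(1-p_{n-1}), & h_n^{(-1)}&=E_n(1-p_n)+D_np_{n-1}+tnp_n .
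\end{align*}
The $N\times N$ Hill determinant of \eqref{eq:four} vanishes if and only if
$\Delta_N[Q_N]=0$, with $j_0=j_1=0$, $\alpha=\nu+1-\gamma$ and $\beta=\gamma-1$.
\end{proposition}

\begin{proof}
Let $\Lambda_1=z(z-1)\partial_z^2+((\nu+1)z-\gamma)\partial_z$ and
$\Lambda_2=z(z-1)\partial_z$. Comparison of coefficients gives
\[
L=(z-1)(\Lambda_1+ab)+(a+b-\nu)\Lambda_2-q-tz\partial_z .
\]
The classical Jacobi relations, also recorded in \cite{VNC}, are
$\Lambda_1y_n=n(n+\nu)y_n$ and
\begin{align*}
zy_n&=A_n(y_{n+1}-y_n)+C_n(y_{n-1}-y_n),\\
\Lambda_2y_n&=nA_n(y_{n+1}-y_n)-(n+\nu)C_n(y_{n-1}-y_n).
\end{align*}
They yield $Ly_n=F_ny_{n+1}+E_ny_n+D_ny_{n-1}-tz\,\partial_zy_n$. Inserting Gauss's
contiguous relations
\[
y_n=p_n\tilde y_n+(1-p_n)\tilde y_{n-1},\qquad
z\,\partial_zy_n=np_n(\tilde y_n-\tilde y_{n-1})
\]
gives \eqref{eq:four}. For $u\in\mathcal P_{N-1}$, the rows $k<N$ vanish exactly when
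$Lu\in\mathbb C\tilde y_N$, and $\tilde y_N$ is a nonzero multiple of
$P_N^{(\nu+1-\gamma,\gamma-1)}(1-2x)$.
\end{proof}

\section{An exact formula for the truncated determinant}\label{sec:exact}

The map $Q\mapsto\Delta_N[Q]$ is a linear functional that vanishes on
$L\mathcal P_{N-1}$. We construct a functional with the same property from solutions of
the differential equation, and then compare the two.

\subsection{Two contour functionals}

Let $f=x^\varsigma p(x)$, with $p$ a polynomial and $\re\varsigma>-1$. Define
\begin{equation}\label{eq:I}
\cI(f)=\int_0^1fwu_h\,dx ,
\end{equation}
where the path follows $\arg x=\theta$ up to $|x|=\frac12$, then an arc to
$x=\frac12$, and then the real axis. The integral converges at $0$ by
\eqref{eq:local}, and at $1$ if $\re\gamma>0$. Each term
$(1-x)_+^{\gamma+j-1}/\Gamma(\gamma+j)$ arising from \eqref{eq:uh} is an entire family
of distributions, and locally in $\gamma$ only finitely many terms are not integrable.
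Thus $\cI$ continues holomorphically to all $\gamma$. The contribution of
$[\frac12,1]$ is bounded by $C\|f\|_{C^k[1/2,1]}$, with $k$ locally constant.

Next let $x_0=\epsilon e^{i(\theta+\pi)}$, where $0<\epsilon<1$, and define
\begin{equation}\label{eq:K}
\cK(f)=\int_{0e^{i\theta}}^{x_0}fwu_0\,dx+\int_{x_0}^{0e^{i(\theta+2\pi)}}fwu_1\,dx
+S\int_0^{x_0}fwv_+\,dx .
\end{equation}
The first two paths together leave $0$ along $\arg x=\theta$, go once counterclockwise
around $|x|=\epsilon$, and return along $\arg x=\theta+2\pi$. The third path is radial.
Since $u_1-u_0=Sv_+$, the sum does not depend on $\epsilon$. The rays can be held fixed
under small changes of $t$, so both functionals are holomorphic in the parameters.

\begin{lemma}[Boundary terms]\label{lem:boundary}
For every polynomial $p$,
\[
\cI(Lp)=J\,p(0),\qquad \cK(Lp)=-tS\,p(0).
\]
If $\re\varsigma>0$, then $\cI(L(x^\varsigma p))=\cK(L(x^\varsigma p))=0$.
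\end{lemma}

\begin{proof}
Apply \eqref{eq:lagrange} to $f=p$ or $f=x^\varsigma p$. At $x=0$, the terms containing
$u_0$ or $u_1$ vanish because $e^{-t/x}$ decays on their rays, while
$W(v_\pm f'-v_\pm'f)\to tf(0)$. In \eqref{eq:K} the three terms at $x_0$ cancel. In
\eqref{eq:I} the term at $x=1$ vanishes if $\re\gamma>0$. The identities now follow
from \eqref{eq:JAS}, and they extend to all $\gamma$ by analyticity.
\end{proof}

\subsection{The determinant formula}

\begin{theorem}[Exact determinant]\label{thm:exact}
Let $Z=2\pi i\,(e^{i\pi}t)^{\mu-1}$. For every $N\ge1$ and every $Q\in\mathcal P_N$,
\begin{equation}\label{eq:exact}
\frac{\Delta_N[Q]}{\Gamma(N+a)\Gamma(N+b)}
=(-1)^{N+1}\,\frac{e^t}{Z}\,\bigl(J\,\cK(Q)+tS\,\cI(Q)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Both sides are holomorphic in the parameters, so we may assume $\re\gamma>0$ and
$a,b\notin\{0,-1,\dots\}$.

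\smallskip\noindent
\emph{Step 1: reduction to $Q=1$.} By \eqref{eq:monomial},
$\mathcal P_N=\mathbb C\oplus L\mathcal P_{N-1}$. Both sides of \eqref{eq:exact} vanish
on the second summand, the right side by Lemma~\ref{lem:boundary}. For $Q=1$ the matrix
is triangular and $\Delta_N[1]=(-1)^N(a)_N(b)_N$. With $i_n=\cI(x^n)$ and
$k_n=\cK(x^n)$, it remains to prove
\begin{equation}\label{eq:norm}
Jk_0+tSi_0=-\frac{Ze^{-t}}{\Gamma(a)\Gamma(b)} .
\end{equation}

\smallskip\noindent
\emph{Step 2: the Casoratian.} Let $\Xi_n=i_{n+1}k_n-i_nk_{n+1}$.
Lemma~\ref{lem:boundary} with $p=1$ gives $J=-qi_0-ab\,i_1$ and $tS=qk_0+ab\,k_1$. The
left side of \eqref{eq:norm} is therefore $-ab\,\Xi_0$. For $n\ge1$ both functionals
annihilate \eqref{eq:monomial}, so $(n+a)(n+b)\Xi_n=-tn\,\Xi_{n-1}$. Hence, as
$n\to\infty$,
\begin{equation}\label{eq:cas}
\Xi_n=\frac{(-t)^n\,n!\;\Xi_0}{(a+1)_n(b+1)_n}
\sim\Gamma(a+1)\Gamma(b+1)\,\Xi_0\,\frac{(-t)^nn^{-a-b}}{n!}.
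\end{equation}

\smallskip\noindent
\emph{Step 3: the moments.} The integral $i_n$ is dominated by the endpoint $x=1$, and
Watson's lemma gives $i_n\sim e^{-t}n^{-\gamma}$. For $k_n$, choose $\epsilon=|t|/n$
and substitute $x=e^{i\pi}t/s$. The first two terms of \eqref{eq:K} become
\[
(e^{i\pi}t)^{n+\mu-1}\int e^ss^{-n-\mu}\bigl(1+O(1/n)\bigr)\,ds,
\]
taken along Hankel's contour with a circle of radius $n$. The main term of the integral
is $2\pi i/\Gamma(n+\mu)$. The integral of $|e^ss^{-n-\mu}|$ is
$O(e^nn^{1/2-n-\re\mu})$, which has the same order by Stirling's formula. The third
term of \eqref{eq:K} is $O(\epsilon^{n+1})$ and is exponentially smaller. Thus
$k_n\sim Z(-t)^n/\Gamma(n+\mu)$. Since $\gamma+\mu=a+b+1$,
\[
\Xi_n\sim i_{n+1}k_n\sim Ze^{-t}\,\frac{(-t)^nn^{-a-b}}{n!}.
\]
Comparison with \eqref{eq:cas} determines $\Xi_0$ and proves \eqref{eq:norm}.
\end{proof}

The discrete frequencies therefore solve $J\,\cK(Q)=-tS\,\cI(Q)$. A truncation selects
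the outgoing solution whenever $\cK(Q)$ dominates $\cI(Q)$.

\section{Large-order asymptotics}\label{sec:asym}

\subsection{Jacobi polynomials near the irregular endpoint}

The next lemma is of a classical type \cite{Szego}. We include a proof because we need
uniformity for complex parameters.

\begin{lemma}[Jacobi estimates]\label{lem:jacobi}
Let $\Pi_n(x)=P_n^{(\alpha,\beta)}(1-2x)$.

\emph{(i)} On $[0,1]$, $\Pi_n$ and each derivative of fixed order are $O(n^C)$. For
$|x|=O(n^{-2/3})$,
\[
|\Pi_n(x)|\le Cn^C\exp\bigl(2n|x|^{1/2}\,|\sin(\tfrac12\arg x)|\bigr).
\]

\emph{(ii)} If $|\eta|\asymp n^{-1/3}$ and $|\arg\eta|\le\pi/2-\delta$, with $\delta>0$
fixed, then
\[
\Pi_n(-\eta^2)=\frac{e^{2n\eta-n\eta^3/3}}{2\sqrt{\pi n}\;\eta^{\alpha+1/2}}\,
\bigl(1+o(1)\bigr).
\]
\end{lemma}

\begin{proof}
(i) For real $\vartheta$, the generating function \cite[\S18.12]{DLMF} is
\[
\sum_nP_n^{(\alpha,\beta)}(\cos\vartheta)s^n
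=\frac{2^{\alpha+\beta}}{B(1-s+B)^{\alpha}(1+s+B)^{\beta}},\qquad
B=(1-se^{i\vartheta})^{1/2}(1-se^{-i\vartheta})^{1/2}.
\]
On $|s|=1-1/n$, the numbers $B$ and $1\mp s+B$ have positive real part and modulus
between $1/n$ and $4$. Cauchy's estimate gives the bound on $[0,1]$, and Markov's
inequality bounds the derivatives. For $x=-\sinh^2\xi$, Bernstein's inequality gives
$|\Pi_n(x)|\le e^{2n|\re\xi|}\max_{[0,1]}|\Pi_n|$. The last claim follows, since
$n(\xi-\sinh\xi)=O(1)$.

(ii) Let $\lambda=2n+\alpha+\beta+1$ and
$Y=2\sqrt{\pi n}\,(\sinh\xi)^{\alpha+1/2}(\cosh\xi)^{\beta+1/2}\,\Pi_n(-\sinh^2\xi)$.
The Jacobi equation becomes
\[
Y''=(\lambda^2+V)Y,\qquad
V=\frac{\alpha^2-1/4}{\sinh^2\xi}-\frac{\beta^2-1/4}{\cosh^2\xi}.
\]
The functions $U_\pm=\frac12(Y\pm Y'/\lambda)e^{-\lambda\xi}$ satisfy
\[
U_+'=\frac{V}{2\lambda}(U_++U_-),\qquad
U_-'=-2\lambda U_--\frac{V}{2\lambda}(U_++U_-).
\]
Dominated convergence in the hypergeometric series of $\Pi_n$ gives
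$Y(s/2n)\to\sqrt{2\pi s}\,I_\alpha(s)$ locally uniformly in $\re s>0$. Fix a large $s_0$
and a ray with $|\arg\xi|\le\pi/2-\delta/2$. By the large-argument expansion of the
Bessel function $I_\alpha$, both $U_+-1$ and $U_-$ are $O(1/s_0)+o(1)$ at
$|\xi|=s_0/2n$. From there up to $|\xi|=1$, the factor $|e^{-2\lambda\xi}|$ decreases
along the ray, and $\int|V/\lambda|\,|d\xi|\le C/s_0$. Gronwall's inequality gives
\[
Ye^{-\lambda\xi}=U_++U_-=1+O(1/s_0)+o(1)
\]
on this segment. Take $\sinh\xi=\eta$, so that $\lambda\xi=2n\eta-n\eta^3/3+o(1)$, and
let first $n$ and then $s_0$ tend to infinity.
\end{proof}

\subsection{The two saddle points}

Let $f_n=x^\varsigma(1-x)^{j_1}\Pi_n(x)$ with $\re\varsigma>-1$. Put
\[
T=|t|^{1/3}n^{2/3},\qquad \varphi_0=\frac\theta3,\qquad
\varphi_1=\frac{\theta-2\pi}3,\qquad
\eta_j=\Bigl(\frac{|t|}n\Bigr)^{1/3}e^{i\varphi_j},
\]
and
\begin{equation}\label{eq:Sigma}
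\Sigma_j=\frac{i\,e^{i\pi(\varsigma+\mu-1)}e^{-t/3}}{\sqrt3\,n}\;
\eta_j^{\chi}\,e^{3n\eta_j},\qquad \chi=2(\varsigma+\mu)-\alpha-3 .
\end{equation}
Up to a power of $n$, the size of $\Sigma_j$ is $e^{3T\cos\varphi_j}$.

\begin{proposition}[Asymptotics of the functionals]\label{prop:saddle}
As $n\to\infty$,
\begin{align}
\cK(f_n)&=(1+o(1))\,\Sigma_0, && |\theta|<\pi,\label{eq:Kasym}\\
\cK(f_n)&=(1+o(1))\,\Sigma_0+\bigl(e^{2\pi i(\varsigma+\mu)}+o(1)\bigr)\Sigma_1,
&& |\theta-\pi|<\pi/4,\label{eq:Kcut}\\
|\cI(f_n)|&\le Cn^C\exp\bigl(3T\max\{0,\cos\varphi_1\}\bigr),
&& 0\le\theta<\pi,\label{eq:Ibound}\\
\cI(f_n)&=-(\cA+o(1))\,\Sigma_1, && \pi/2<\theta<5\pi/4.\label{eq:Iasym}
\end{align}
\end{proposition}

\begin{proof}
Take $\epsilon=(|t|/n)^{2/3}$. At $x=\varrho\,\epsilon e^{i\vartheta}$ with
$0<\varrho\le1$, Lemma~\ref{lem:jacobi}(i) gives
\begin{equation}\label{eq:crude}
|e^{-t/x}\Pi_n(x)|\le Cn^C\exp\Bigl[T\Bigl(-\frac{\cos(\theta-\vartheta)}{\varrho}
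+2\sqrt\varrho\,\Bigl|\sin\frac\vartheta2\Bigr|\Bigr)\Bigr].
\end{equation}

\smallskip\noindent
\emph{Step 1: the circle $|x|=\epsilon$.} Write $\vartheta\equiv\pi+2\varphi$ modulo
$2\pi$, with $|\varphi|\le\pi/2$. The exponent in \eqref{eq:crude} is $TG(\varphi)$,
where
\[
G(\varphi)=\cos(\theta-2\varphi)+2\cos\varphi,\qquad
G'(\varphi)=4\cos\frac{\theta-\varphi}2\,\sin\frac{\theta-3\varphi}2 .
\]
At the critical points $3\varphi\equiv\theta$ one has $G=3\cos\varphi$ and
$G''=-6\cos\varphi$. At the critical point $\varphi\equiv\theta-\pi$, and at
$\varphi=\pm\pi/2$, one has $G=-\cos\theta$.

Suppose $|\varphi_j|<\pi/2$, and put $x=e^{i\pi}\eta^2$ on a short fixed arc about
$\vartheta=\pi+2\varphi_j$. If $u=1+O(x)$ there, Lemma~\ref{lem:jacobi}(ii) gives
\[
f_nwu\,dx=\frac{e^{i\pi(\varsigma+\mu-1)}}{\sqrt{\pi n}}\,\eta^{\chi-1/2}
e^{-n\eta^3/3}\,e^{t/\eta^2+2n\eta}\,(1+o(1))\,d\eta .
\]
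Since $n\eta_j^3=t$, the substitution $\eta=\eta_je^{i\psi}$ turns $t/\eta^2+2n\eta$
into $n\eta_j(3-3\psi^2+O(\psi^3))$, with $\re\eta_j>0$. By Laplace's method, this arc
contributes $(1+o(1))\Sigma_j$ when traversed counterclockwise.

\smallskip\noindent
\emph{Step 2: the functional $\cK$.} By \eqref{eq:crude}, the rays $\vartheta=\theta$
and $\vartheta=\theta+2\pi$ contribute $O(n^Ce^T)$. Since $wv_+$ is bounded, the third
integral in \eqref{eq:K} is $O(n^Ce^{2T|\cos(\theta/2)|})$. If $|\theta|<\pi$, then $G$
attains its maximum only at $\varphi_0$, and
\[
3\cos\varphi_0>\max\{1,\ 2\cos(\theta/2)\}.
\]
The point $\vartheta=\pi+2\varphi_0$ lies inside $(\theta,\theta+2\pi)$, so Step~1 gives
\eqref{eq:Kasym}. If $|\theta-\pi|<\pi/4$, then $G$ has two local maxima, at $\varphi_0$
and $\varphi_1$. The larger value is at least $3/2$, so the radial pieces are again
negligible. The contour meets the second maximum at $\vartheta=3\pi+2\varphi_1$, one
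sheet above that of Step~1. This produces the factor $e^{2\pi i(\varsigma+\mu)}$ in
\eqref{eq:Kcut}.

\smallskip\noindent
\emph{Step 3: the functional $\cI$.} Let $0\le\theta<5\pi/4$. The interval
$[\frac12,1]$ contributes $O(n^C)$. On the rest of the path insert
$u_h=\cA u_0-(J/t)v_-$. The function $wv_-$ is bounded for $0\le\arg x\le\theta$. Its
integral can therefore be moved to $[0,\frac12]$, and it is $O(n^C)$.

For the term containing $u_0$, let $\vartheta_*=\max\{0,2\theta-\pi\}$ and deform the
path into five pieces:
\begin{enumerate}
\item the ray $\vartheta=\theta$, from $0$ to $|x|=n^{-2}$;
\item the arc $|x|=n^{-2}$, from $\vartheta=\theta$ to $\vartheta=\vartheta_*$;
\item the ray $\vartheta=\vartheta_*$, from $|x|=n^{-2}$ to $|x|=\epsilon$;
\item the arc $|x|=\epsilon$, from $\vartheta=\vartheta_*$ to $\vartheta=0$;
\item the interval $[\epsilon,\frac12]$.
\end{enumerate}
Since $|\theta-\vartheta_*|\le\pi/2$, we have $|e^{-t/x}|\le1$ on the first three
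pieces, and the first two contribute $O(n^C)$. If $\theta\le\pi/2$, the remaining path
is the real interval $[n^{-2},\frac12]$, which also contributes $O(n^C)$.

Let $\theta>\pi/2$. On the third piece the exponent in \eqref{eq:crude} increases with
$\varrho$ up to $-T\cos\theta$. On the fifth, $|e^{-t/x}|\le e^{-T\cos\theta}$ and
$\Pi_n=O(n^C)$. The fourth piece corresponds to $-\pi/2\le\varphi\le\theta-\pi$, where
$\varphi_1$ is the only interior critical point of $G$. Moreover $\cos\varphi_1>0$ and
\[
-\cos\theta=3\cos\varphi_1-4\cos^3\varphi_1<3\cos\varphi_1=G(\varphi_1).
\]
This proves \eqref{eq:Ibound}. On compact subsets of $\pi/2<\theta<5\pi/4$, the saddle
dominates all the other contributions exponentially. It is traversed clockwise, which
gives \eqref{eq:Iasym}.
\end{proof}

\section{Convergence to the quasinormal spectrum}\label{sec:conv}

\subsection{Convergence off the cut}

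For $|\theta|<\pi$ define the positive, locally Lipschitz function
\begin{equation}\label{eq:Psi}
\Psi(t)=
\begin{cases}
3\,|t|^{1/3}\cos(\theta/3), & |\theta|\le\pi/2,\\[2pt]
3\sqrt3\,|t|^{1/3}\sin\bigl((\pi-|\theta|)/3\bigr), & \pi/2\le|\theta|<\pi .
\end{cases}
\end{equation}

\begin{theorem}[Convergence and sharp rate]\label{thm:main}
Let $a,b,c,q,t,\alpha,\beta$ be holomorphic functions of $\zeta$ on a domain $\cD$ on
which $t\neq0$, $|\theta|<\pi$ and $J\not\equiv0$. This includes the Schwarzschild data
\eqref{eq:domain}, \eqref{eq:params} for all $\ell$ and $m$. Let
$\Delta_N=\Delta_N[Q_N]$, with $Q_N$ as in \eqref{eq:QN}, and let
$\chi=2(j_0+\mu)-\alpha-3$.

\emph{(a)} On every relatively compact open subset of $\cD$, and for large $N$, one has
$\Delta_N=\cN_N\,(J-\cE_N)$. Here $\cN_N$ and $\cE_N$ are holomorphic, and
\begin{gather}
\cN_N=(-1)^{N+1+j_0}\,\frac{\Gamma(N+a)\Gamma(N+b)}{2\sqrt3\,\pi N}\,
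t^{1-\mu}e^{2t/3}\Bigl(\frac tN\Bigr)^{\chi/3}e^{3t^{1/3}N^{2/3}}\,(1+o(1)),
\label{eq:NN}\\
|\cE_N|\le CN^Ce^{-\Psi(t)N^{2/3}}.\label{eq:EN}
\end{gather}

\emph{(b)} A compact subset of $\cD$ without zeros of $J$ contains no zero of $\Delta_N$
for large $N$. If $\zeta_0$ is a zero of $J$ of order $k$, then every sufficiently small
disc about $\zeta_0$ contains exactly $k$ zeros $\zeta_N$ of $\Delta_N$ for large $N$,
counted with multiplicity. With $t_0=t(\zeta_0)$, they satisfy
\[
|\zeta_N-\zeta_0|^k\le CN^Ce^{-\Psi(t_0)N^{2/3}}.
\]

\emph{(c)} If in addition $\pi/2<\arg t_0<\pi$, then
\begin{equation}\label{eq:sharp}
(\zeta_N-\zeta_0)^k=
\biggl(\frac{k!\,tS\cA\,e^{-2\pi i\chi/3}}{J^{(k)}}\bigg|_{\zeta_0}+o(1)\biggr)
\exp\bigl(-3\sqrt3\,e^{i\pi/6}\,t_0^{1/3}N^{2/3}\bigr).
\end{equation}
The leading coefficient is nonzero if $a,b\notin\{0,-1,\dots\}$ at $\zeta_0$. The case
$-\pi<\arg t_0<-\pi/2$ is obtained by conjugating all parameters.
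\end{theorem}

\begin{proof}
(a) By Theorem~\ref{thm:exact}, the factorization holds with
\[
\cN_N=(-1)^{N+1}e^tZ^{-1}\Gamma(N+a)\Gamma(N+b)\,\cK(Q_N),\qquad
\cE_N=-tS\,\frac{\cI(Q_N)}{\cK(Q_N)} .
\]
Apply Proposition~\ref{prop:saddle} with $\varsigma=j_0$. We may replace $n$ by $N$,
because $N^{2/3}-n^{2/3}\to0$. Then \eqref{eq:Kasym} shows that $\cK(Q_N)\neq0$ and
gives \eqref{eq:NN}. For $\theta\ge0$, the bound \eqref{eq:EN} follows from
\eqref{eq:Ibound} and the identity
$\cos\varphi_0-\cos\varphi_1=\sqrt3\sin((\pi-\theta)/3)$. Conjugating all parameters
conjugates $\cI(Q_N)$, which gives the bound for $\theta\le0$.

(b) The statements on the number of zeros follow from (a) and Rouch\'e's theorem. At a
zero we have $J(\zeta_N)=\cE_N(\zeta_N)$, so
\[
|\zeta_N-\zeta_0|^k\le CN^C\exp\bigl(-\Psi(t(\zeta_N))N^{2/3}\bigr).
\]
In particular $N^{2/3}(\zeta_N-\zeta_0)\to0$. Hence $t(\zeta_N)$ may be replaced by
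$t_0$ in the exponent.

(c) Since $1-e^{-2\pi i/3}=\sqrt3\,e^{i\pi/6}$,
\begin{equation}\label{eq:ratio}
\Sigma_1/\Sigma_0=e^{-2\pi i\chi/3}\exp\bigl(-3\sqrt3\,e^{i\pi/6}t^{1/3}n^{2/3}\bigr).
\end{equation}
By \eqref{eq:Kasym} and \eqref{eq:Iasym}, $\cE_N=(tS\cA+o(1))\,\Sigma_1/\Sigma_0$
uniformly near $\zeta_0$. Inserting this in $J(\zeta_N)=\cE_N(\zeta_N)$, and again using
$N^{2/3}(\zeta_N-\zeta_0)\to0$, gives \eqref{eq:sharp}. Finally, \eqref{eq:norm} holds
for all parameters by analyticity. At $\zeta_0$ it reads
$tS\,\cI(1)=-Ze^{-t}/(\Gamma(a)\Gamma(b))$, which is nonzero under the stated
hypothesis. Thus $S\neq0$ and $u_h\not\equiv0$. Since $u_h=\cA u_0$ at $\zeta_0$, also
$\cA\neq0$.
\end{proof}

\begin{corollary}[Massless scalar field]\label{cor:massless}
Let $m=0$, and let $\omega_0$ be a simple quasinormal frequency making an angle
$\vartheta_0\in(0,\pi/2)$ with the negative imaginary axis. For the four-term recurrence
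\eqref{eq:four}, and for collocation on any Jacobi grid, the nearest discrete frequency
satisfies
\[
|\omega_N-\omega_0|=(C_0+o(1))
\exp\Bigl(-3\sqrt3\,|2\omega_0|^{1/3}\sin\frac{\vartheta_0}3\;N^{2/3}\Bigr),
\qquad C_0>0 .
\]
The constant $C_0$ is the same for all Gauss, Radau and Lobatto grids with real
$\alpha,\beta$.
\end{corollary}

\begin{proof}
Here $t=\zeta=-2i\omega$, $\pi-|\theta|=\vartheta_0$, and $a=b=1+t$ is not real. The
grid enters \eqref{eq:sharp} only through the factor $e^{2\pi i(\alpha-2j_0)/3}$, which
has modulus one for real $\alpha$.
\end{proof}

For comparison, the two solutions of Leaver's recurrence behave like
$e^{\pm2\sqrt{tn}}$ up to powers of $n$ \cite{Leaver,AM}. The truncation error of his
continued fraction is accordingly governed by $e^{-4\sqrt{tN}}$. The hypergeometric
recurrence raises the exponent from $N^{1/2}$ to $N^{2/3}$.

\subsection{Roots along the cut}

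The cut cannot be included in Theorem~\ref{thm:main}, because the two saddles have the
same size there.

\begin{proposition}[Limit set of the discrete spectrum]\label{prop:cut}
Take the Schwarzschild data, with $\alpha,\beta$ holomorphic for $\zeta\neq0$. Near each
point with $t=t_0<0$, apart from isolated exceptions, $\Delta_N$ has a row of zeros
whose spacing in $t$ is asymptotic to $(2\pi/\sqrt3)(|t_0|/N)^{2/3}$. The limit points in
$\zeta\neq0$ of the zeros of $\Delta_N$ are exactly the zeros of $J$ in $\cD$ and the
points of the cut.
\end{proposition}

\begin{proof}
Take $\theta$ near $\pi$. By \eqref{eq:exact}, \eqref{eq:Kcut} and \eqref{eq:Iasym},
$\Delta_N$ is a zero-free multiple of
\[
(J+o(1))\Sigma_0+(\tilde J+o(1))\Sigma_1,\qquad \tilde J=e^{2\pi i\mu}J-tS\cA .
\]
Replacing $x$ by $xe^{2\pi i}$ in $u_1-u_0=Sv_+$ gives
$u_0-u_{-1}=e^{-2\pi i\mu}Sv_-$. Therefore
$e^{-2\pi i\mu}\tilde J=W(u_{-1}u_h'-u_{-1}'u_h)$, which is the Jost function for the
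argument $\theta-2\pi$. Thus $J$ and $e^{-2\pi i\mu}\tilde J$ continue the Jost function
of $\cD$ from the two sides of the cut, and neither vanishes identically.

Exclude the isolated points at which $J\tilde J\,dt/d\zeta=0$, and put
$t=t_0+sN^{-2/3}$. By \eqref{eq:ratio}, for bounded $s$ the equation $\Delta_N=0$
becomes
\[
J+\tilde Je^{-2\pi i\chi/3}\,e^{-3\sqrt3\,i|t_0|^{1/3}N^{2/3}}\,
e^{\sqrt3\,i|t_0|^{-2/3}s}+o(1)=0,
\]
with $J,\tilde J,\chi$ evaluated at the base point. The factor depending on $N$ has
modulus one. Rouch\'e's theorem gives zeros with bounded $\im s$ and spacing
$2\pi|t_0|^{2/3}/\sqrt3+o(1)$. The set of limit points is closed, so it contains the
whole cut. Theorem~\ref{thm:main}(b) identifies the limit points in $\cD$.
\end{proof}

\section{The five-term recurrence}\label{sec:five}

Let $m=0$ and $\kappa=i\omega$, so that $\sigma=t$, $\gamma=1+t$ and $\mu=t+2$. This is
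the setting of the Hill determinant computed in \cite{VNC}. At damped frequencies that
determinant turns out to be controlled by $\cA$ instead of $J$. We first show that $\cA$
has no zeros there. The proof combines an integral transformation with an energy
identity, in the manner of Whiting \cite{Whiting}.

\begin{lemma}[Nonvanishing of the outgoing amplitude]\label{lem:A}
For the massless scalar field, $\cA\ne0$ whenever $\pi/2<\theta<\pi$.
\end{lemma}

\begin{proof}
Put $k=-t$, so that $\re k>0$, and let $y=r-1$ and $l=\ell(\ell+1)$. The function
$\psi=e^{kr}r^{k-1}u_h(1/r)$ is holomorphic at $y=0$, and it is nonzero because $\gamma$
is not real. It satisfies
\begin{equation}\label{eq:psi}
y(y+1)\psi''+\bigl(1-k+(2-2k)y-ky^2\bigr)\psi'-(ky+k+l)\psi=0 .
\end{equation}
If $\cA=0$, then $\psi=O(1/y)$ as $y\to+\infty$, by \eqref{eq:local} and \eqref{eq:JAS}.
Every independent solution grows exponentially. It therefore suffices to find a solution
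of \eqref{eq:psi} that decays at $+\infty$ and is singular at $y=0$.

Let $\phi$ be the solution of
\begin{equation}\label{eq:phi}
p(p+k)\phi''+\bigl(p^2+2(1+k)p+k\bigr)\phi'+\bigl((1+k)p+k-l\bigr)\phi=0
\end{equation}
that is holomorphic at $p=0$, with $\phi(0)=1$. As $p\to+\infty$, this equation has a
basis of solutions asymptotic to $p^{-1-k}$ and $e^{-p}p^{-1}$. The function
$Y=e^{p/2}(p+k)^{k/2}\phi$ satisfies
\[
\bigl(p(p+k)Y'\bigr)'=\Bigl(l+\frac{p^3}{4(p+k)}\Bigr)Y .
\]
If $\phi$ decayed exponentially, so would $Y$, and multiplication by $\bar Y$ would give
\[
\int_0^\infty\Bigl[p(p+k)|Y'|^2+\Bigl(l+\frac{p^3}{4(p+k)}\Bigr)|Y|^2\Bigr]dp=0 .
\]
This is impossible, since the integral has positive real part. Hence
$\phi\sim\phi_\infty p^{-1-k}$ with $\phi_\infty\neq0$.

Now set $\hat\psi(y)=\int_0^\infty e^{-py}\phi(p)\,dp$. Integration by parts converts
\eqref{eq:psi} for $\hat\psi$ into \eqref{eq:phi}; the two boundary terms $\pm k\phi(0)$
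cancel. So $\hat\psi$ solves \eqref{eq:psi}, and $\hat\psi\sim1/y$ at $+\infty$. For an
integer $j>\re k$,
\[
\hat\psi^{(j)}(y)\sim(-1)^j\phi_\infty\Gamma(j-k)\,y^{k-j}\qquad(y\downarrow0),
\]
which is unbounded. This is the required solution.
\end{proof}

Fix $\nu>1$. Let $\mathbf G_N(\omega)$ be the pentadiagonal matrix of $M$ in the basis
$\{y_n\}$, restricted to the indices $0,\dots,N$.

\begin{theorem}[Escape of the five-term roots]\label{thm:five}
Let $m=0$. On every compact subset of $\{\im\omega<0,\ \re\omega\neq0\}$, the
determinant $\det\mathbf G_N(\omega)$ has no zeros once $N$ is sufficiently large.
\end{theorem}

\begin{proof}
The map $\omega\mapsto-\bar\omega$ conjugates $\mathbf G_N$, so we may assume
$\pi/2<\theta<\pi$. Put $n=N+1$, $\alpha=\nu-\gamma$ and $\beta=\gamma-1$. A null vector
of $\mathbf G_N$ corresponds to a polynomial $H\in\mathcal P_N$ with
$MH\in\operatorname{span}\{y_n,y_{n+1}\}$. With all Jacobi polynomials evaluated at
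$1-2x$, we have $y_n\propto P_n^{(\alpha,\beta)}$ and \cite[\S18.9]{DLMF}
\[
(2n+\alpha+\beta+2)\,xP_n^{(\alpha+1,\beta)}
=(n+\alpha+1)P_n^{(\alpha,\beta)}-(n+1)P_{n+1}^{(\alpha,\beta)} .
\]
By \eqref{eq:M}, there are constants $\tau_1,\tau_2$ such that
\[
L(x^{-\sigma}H)=\tau_1f+\tau_2g,\qquad
f=x^{-1-\sigma}P_n^{(\alpha,\beta)},\quad g=x^{-\sigma}P_n^{(\alpha+1,\beta)} .
\]
Since $\re\sigma<0$, Lemma~\ref{lem:boundary} shows that both $\cI$ and $\cK$ annihilate
$\tau_1f+\tau_2g$.

Let $\Sigma_j$ be the quantities \eqref{eq:Sigma} for $f$. Passing to $g$ increases both
$\varsigma$ and $\alpha$ by one, which multiplies $\Sigma_j$ by $-\eta_j$. By
\eqref{eq:Kasym} and \eqref{eq:Iasym},
\[
\cI(f)\cK(g)-\cI(g)\cK(f)=(\cA+o(1))\,(\eta_0-\eta_1)\,\Sigma_0\Sigma_1 .
\]
By Lemma~\ref{lem:A}, this is nonzero throughout the compact set for large $N$. Hence
$\tau_1=\tau_2=0$ and $MH=0$. But \eqref{eq:M} and \eqref{eq:monomial} show that $Mx^j$
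has leading term $(j+1)^2x^{j+2}$, so $H=0$.
\end{proof}

This confirms the observation in \cite{VNC} that the five-term determinant misses the
quasinormal frequency. It also shows that the roots listed there for $N=32,40,48$ cannot
converge to a point near $1.258-0.153i$.

\section{Final Remarks}\label{sec:final}

Polynomial truncation recovers the Schwarzschild quasinormal spectrum although every
trial function is analytic at the irregular endpoint. Formula \eqref{eq:exact} explains
why. The determinant contains the Jost function multiplied by $\cK(Q_N)$, and off the cut
this factor dominates the competing term. What matters is the gauge: the operator $L$
raises polynomial degree by one, and its range is annihilated by the single functional
$J\cK+tS\cI$. Without the factor $r^{-\sigma}$, the degree rises by two and the two
functionals impose separate conditions, as in the proof of Theorem~\ref{thm:five}.

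Theorems~\ref{thm:exact} and \ref{thm:main} concern the general operator \eqref{eq:L}.
They therefore apply to the Regge--Wheeler equation of spin $s$, which has the massless
data \eqref{eq:params} with $a,b=1+t\pm s$.

Our statements concern frequencies, in exact arithmetic, as $N\to\infty$ on compact sets.
They give neither an explicit error bound at a prescribed $N$ nor uniformity in the
overtone number or at the threshold $t=0$. The rate \eqref{eq:Psi} is shown to be sharp
only for $\re t<0$, and is an upper bound elsewhere. We have not treated the convergence
of eigenfunctions, and we report no numerical computations.

\begin{thebibliography}{99}

\bibitem{Leaver} E.~W.~Leaver, An analytic representation for the quasi-normal modes of
Kerr black holes, Proc. R. Soc. Lond. A \textbf{402}, 285 (1985).

\bibitem{KZ} R.~A.~Konoplya and A.~Zhidenko, Decay of massive scalar field in a
Schwarzschild background, Phys. Lett. B \textbf{609}, 377 (2005).

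\bibitem{MST} S.~Mano, H.~Suzuki and E.~Takasugi, Analytic solutions of the Teukolsky
equation and their low frequency expansions, Prog. Theor. Phys. \textbf{95}, 1079 (1996).

\bibitem{Schaefke} R.~Sch\"afke, A connection problem for a regular and an irregular
singular point of complex ordinary differential equations, SIAM J. Math. Anal.
\textbf{15}, 253 (1984).

\bibitem{BDS} D.~Batic, D.~Dutykh and A.~G.~M.~Schmidt, A confluent Heun connection
formula for isolating scalar quasinormal frequencies in Schwarzschild spacetime,
arXiv:2612.10931.

\bibitem{Jansen} A.~Jansen, Overdamped modes in Schwarzschild--de Sitter and a
Mathematica package for the numerical computation of quasinormal modes, Eur. Phys. J.
Plus \textbf{132}, 546 (2017).

\bibitem{JMA} J.~L.~Jaramillo, R.~Panosso Macedo and L.~Al Sheikh, Pseudospectrum and
black hole quasi-normal mode (in)stability, arXiv:2004.06434.

\bibitem{AM} M.~Ansorg and R.~Panosso Macedo, Spectral decomposition of black-hole
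perturbations on hyperboloidal slices, Phys. Rev. D \textbf{93}, 124016 (2016).

\bibitem{GW} D.~Gajic and C.~Warnick, A model problem for quasinormal ringdown of
asymptotically flat or extremal black holes, arXiv:1910.08481.

\bibitem{GZ} J.~Galkowski and M.~Zworski, Outgoing solutions via Gevrey-2 properties,
Ann. PDE \textbf{7}, 5 (2021).

\bibitem{MZ} R.~Panosso Macedo and A.~Zengino\u{g}lu, Hyperboloidal approach to
quasinormal modes, arXiv:2409.11478.

\bibitem{BDSu} D.~Batic, D.~Dutykh and M.~E.~Sukaiti, Schwarzschild spectral ladders on
the negative imaginary axis: Endpoint nonselection, branch-cut phase, and Jost
classification, arXiv:2608.29095.

\bibitem{VNC} J.~G.~R.~Valangelis, A.~C.~Nascimento and H.~A.~S.~Costa, Explicit
analytical representations for the Schwarzschild radial equation via hypergeometric and
Frobenius expansions, arXiv:2609.38461.

\bibitem{Lanczos} C.~Lanczos, Trigonometric interpolation of empirical and analytical
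functions, J. Math. and Phys. \textbf{17}, 123 (1938).

\bibitem{Fields} J.~L.~Fields, Rational approximations to generalized hypergeometric
functions, Math. Comp. \textbf{19}, 606 (1965).

\bibitem{Luke} Y.~L.~Luke, \emph{The Special Functions and Their Approximations},
Vol.~II (Academic Press, New York, 1969).

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions},
\url{https://dlmf.nist.gov}.

\bibitem{Miller} G.~F.~Miller, On the convergence of the Chebyshev series for functions
possessing a singularity in the range of representation, SIAM J. Numer. Anal.
\textbf{3}, 390 (1966).

\bibitem{Boyd} J.~P.~Boyd, The rate of convergence of Chebyshev polynomials for functions
which have asymptotic power series about one endpoint, Math. Comp. \textbf{37}, 189
(1981).

\bibitem{Olver} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions} (Academic Press,
New York, 1974).

\bibitem{OT} S.~Olver and A.~Townsend, A fast and well-conditioned spectral method, SIAM
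Rev. \textbf{55}, 462 (2013).

\bibitem{Szego} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed. (American
Mathematical Society, Providence, 1975).

\bibitem{Whiting} B.~F.~Whiting, Mode stability of the Kerr black hole, J. Math. Phys.
\textbf{30}, 1301 (1989).

\end{thebibliography}

\end{document}
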